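\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title{A Brunn--Minkowski inequality for magnification ratios,\\
and Pl\"unnecke--Ruzsa inequalities without loss\\ for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a convex body in $\R^n$. We prove that Pl\"unnecke's magnification ratio $\min_{X\subset A}|X+B|/|X|$ is a log-convex function of the compact set $A$ under Minkowski addition. This is a special case of a pointwise inequality, which also shows that the largest minimizer is convex whenever $A$ is. As a result, the inequalities of Pl\"unnecke, Ruzsa and Petridis hold with constant $1$ inside the class of convex bodies. Moreover, the exponentially large constant in $|A|\,|A+B+C|\le c_n|A+B|\,|A+C|$ drops to $1/\delta$ once the summand $A$ on the left is replaced by a convex subset of volume at least $(1-\delta)|A|$, and this order is optimal. In the last section we derive geometric counterparts of the inequalities of Stam and Costa for arbitrary compact sets.
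\end{abstract}

\tableofcontents

\section{Introduction}

Two principles govern the volume $|A+B|$ of a Minkowski sum in $\R^n$. The Brunn--Minkowski inequality bounds it from below, and is the foundation of convex geometry. The inequalities of Pl\"unnecke \cite{Plu70} and Ruzsa bound long sums from above in terms of short ones, and play a similar part in additive combinatorics. The second principle has a peculiar feature: it speaks about a subset. In the form due to Ruzsa \cite{Ruz97}, it says that for compact sets $A,B,C$ with $|A|>0$,
\begin{equation}\label{eq:ruz2}
\inf_{X\subset A}\frac{|X+B+C|}{|X|}\le \frac{|A+B|}{|A|}\cdot\frac{|A+C|}{|A|}.
\end{equation}
The proofs are combinatorial, and they give no information on the shape of $X$.

In convex geometry it has therefore been customary to insist on $X=A$, and to ask for the best constant in
\begin{equation}\label{eq:cn}
|A|\,|A+B+C|\le c_n\,|A+B|\,|A+C|
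\end{equation}
for convex bodies. Bobkov and Madiman \cite{BM12} proved $c_n\le 3^n$. Fradelizi, Madiman and Zvavitch \cite{FMZ}, who began the systematic study of sumset estimates for convex bodies, showed that
$(4/3+o(1))^n\le c_n\le\big((1+\sqrt5)/2\big)^n$. Their conjecture that the constant is $1$ for zonoids was disproved recently \cite{Sko26,FHM26}. Other analogies have met the same fate. The volume version of Stam's inequality proposed by Dembo, Cover and Thomas \cite{DCT91} fails for convex bodies \cite{FGM03}, and the volume version of Costa's inequality proposed by Costa and Cover \cite{CC84} fails for compact sets \cite{FM14}. It may seem that one has to give up either the sharp constants or convexity.

The purpose of this paper is to show that one can keep both. The reason is that the subset in \eqref{eq:ruz2} itself obeys a Brunn--Minkowski inequality. For a convex body $B$ and a compact set $A$ of positive volume, the \emph{magnification ratio} is
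\begin{equation}\label{eq:D}
D_B(A)=\inf\left\{\frac{|X+B|}{|X|}:\ X\subset A\text{ compact},\ |X|>0\right\}.
\end{equation}
Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:main}, gives
\begin{equation}\label{eq:intro}
D_B\big((1-t)A_0+tA_1\big)\le D_B(A_0)^{1-t}D_B(A_1)^t,\qquad 0<t<1,
\end{equation}
with no convexity assumption on $A_0$ and $A_1$. It also names a set that witnesses \eqref{eq:intro}: if $X$ and $Y$ attain the infimum in \eqref{eq:D} for $A_0$ and $A_1$, then $(1-t)X+tY$ will do. For instance,
\begin{equation}\label{eq:sqrt}
\frac{|X+Y+2B|}{|X+Y|}\le\left(\frac{|X+B|}{|X|}\cdot\frac{|Y+B|}{|Y|}\right)^{1/2}.
\end{equation}
The lemma of Petridis \cite{Pet12} gives \eqref{eq:sqrt} without the square root.

When $A$ is convex, the theorem describes the extremal sets. In Section~\ref{ss:convex} we find a log-convex function $m_A$ on $A$ such that $\int_Xm_A\le|X+B|$ for all compact $X\subset A$, with equality on the sublevel sets of $m_A$. In particular, the infimum in \eqref{eq:D} is attained by a convex body.

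Section~\ref{sec:PR} returns to \eqref{eq:cn}. We show in Section~\ref{ss:one} that the inequalities of Pl\"unnecke, Ruzsa and Petridis hold with a convex subset and with constant $1$. In Section~\ref{ss:trim} we show that the exponential growth of $c_n$ is due to an arbitrarily small part of $A$: for every $\delta\in(0,1)$ there is a convex body $X\subset A$ with $|X|\ge(1-\delta)|A|$ such that
\begin{equation}\label{eq:introtrim}
|A|\,|X+B+C|\le\frac1\delta\,|A+B|\,|X+C|\qquad\text{for all compact sets }C.
\end{equation}
The factor $1/\delta$ is optimal up to an absolute constant. Section~\ref{ss:smooth} decides, for smooth bodies and in terms of curvature, when $A$ is its own minimizer. In that case \eqref{eq:cn} holds with constant $1$ for every compact $C$. We do not determine $c_n$ itself.

The last section treats the two analogies with information theory mentioned above. We obtain a family of superadditive functionals joining the Brunn--Minkowski inequality to a valid form of the Dembo--Cover--Thomas inequality. We also obtain a sharp version of Pl\"unnecke's inequality with polynomial growth.

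The closest earlier results that we know concern the limit in which $B$ shrinks to a point. There \eqref{eq:D} becomes Cheeger's problem. Convexity of its solutions, and a curvature criterion, were obtained by PDE methods in \cite{ACC05,CCMN08,AC09}. The Brunn--Minkowski inequality for the Cheeger constant (see \cite{Fto25}) is a limit of inequalities for eigenvalues \cite{BL76,CCS06}. For a body $B$ of finite size the problem is nonlocal, and we argue differently. We approximate it by a pair of integral equations of Schr\"odinger type, and apply the Pr\'ekopa--Leindler inequality to one and H\"older's inequality to the other. The idea of alternating these two inequalities in a Schr\"odinger system comes from the proof of Caffarelli's contraction theorem by Fathi, Gozlan and Prod'homme \cite{FGP20}; see also \cite{GS25}.

\section{Preliminaries}

\subsection{Minkowski sums}

A convex body is a compact convex set with nonempty interior. Our reference for convex geometry is \cite{Sch14}. Throughout, $B$ is a convex body in $\R^n$. Nothing below changes when $B$ is translated, so we assume that $0$ is an interior point, and we write $\|\cdot\|_B$ for the gauge of $B$. The Euclidean unit ball is $B_2^n$. For a compact set $A$, we let $A^*$ be the support of the restriction of Lebesgue measure to $A$. It is compact, and $|A\setminus A^*|=0$.

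For a compact set $Z$, the function $s\mapsto|sZ+B|$ is nondecreasing on $(0,\infty)$ (\cite[Proposition 2.1]{FM14}; see also \cite{Sta76}). Hence
\begin{equation}\label{eq:stacho}
|Z+sB|\le s^n|Z+B|,\qquad s\ge1 .
\end{equation}
In particular, $Z\mapsto|Z+B|$ is continuous in the Hausdorff metric.

We use the Pr\'ekopa--Leindler inequality in its usual form. If $0<t<1$ and the measurable functions $f_0,f_1,f_t\ge0$ on $\R^n$ satisfy $f_t((1-t)x+ty)\ge f_0(x)^{1-t}f_1(y)^t$ for all $x,y$, then $\int f_t\ge(\int f_0)^{1-t}(\int f_1)^t$.

Finally, Ruzsa's theorem \cite{Ruz97} (see also \cite[Section 2.2]{FMZ}) says in our notation that, for a compact set $A$ with $|A|>0$ and convex bodies $B_1,\dots,B_k$,
\begin{equation}\label{eq:ruzsa}
D_{B_1+\dots+B_k}(A)\le\prod_{i=1}^k\frac{|A+B_i|}{|A|}.
\end{equation}

\subsection{Submodularity and tight sets}

For $\lambda>0$ and a compact set $Z$, possibly empty, put
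\[
E_\lambda(Z)=|Z+B|-\lambda|Z| .
\]
Since $(X\cup Y)+B=(X+B)\cup(Y+B)$ and $(X\cap Y)+B\subset(X+B)\cap(Y+B)$, we have
\begin{equation}\label{eq:submod}
E_\lambda(X\cup Y)+E_\lambda(X\cap Y)\le E_\lambda(X)+E_\lambda(Y).
\end{equation}

\begin{defn}
A compact set $X$ is \emph{$\lambda$-tight} if $E_\lambda(X)\le E_\lambda(Z)$ for every compact $Z\subset X$, that is, if
\[
|X+B|-|Z+B|\le\lambda\,(|X|-|Z|).
\]
\end{defn}

A $\lambda$-tight set is $\mu$-tight for every $\mu\ge\lambda$. Taking $Z=\emptyset$ gives
\begin{equation}\label{eq:tight}
|X+B|\le\lambda|X|,
\end{equation}
so a nonempty tight set has positive volume. The next lemma adapts standard facts on submodular functions (compare \cite{Fuj80}) to compact sets. Its last part is a form of Petridis's lemma \cite{Pet12}.

\begin{lem}\label{lem:basic}
Let $A$ be compact with $|A|>0$, let $\lambda>0$, and put $D=D_B(A)$.
\begin{enumerate}
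\item[(i)] Among the compact subsets of $A$ there is a largest minimizer $A[\lambda]$ of $E_\lambda$. It is also the largest $\lambda$-tight subset of $A$.
\item[(ii)] We have $A[\lambda]=\bigcap_{\mu>\lambda}A[\mu]$ and $|A\setminus A[\lambda]|\le|A+B|/\lambda$.
\item[(iii)] The set $A[\lambda]$ is nonempty if and only if $\lambda\ge D$. Every set attaining the infimum in \eqref{eq:D} is $D$-tight, and $A[D]$ is the largest set attaining it.
\item[(iv)] If $X$ is $\lambda$-tight and $C$ is compact, then $X+C$ is $\lambda$-tight.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Volume is upper semicontinuous in the Hausdorff metric. Thus $E_\lambda$ is lower semicontinuous, and minimizers exist. They are $\lambda$-tight. If $X\subset A$ is $\lambda$-tight and $Y$ is a minimizer, then $X\cup Y$ is a minimizer by \eqref{eq:submod}. The closure of the union of all minimizers, unless it is empty, is a Hausdorff limit of finite unions of minimizers. It is therefore a minimizer, and it contains every $\lambda$-tight subset of $A$.

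(ii) By (i), $A[\mu]$ increases with $\mu$. Let $X=\bigcap_{\mu>\lambda}A[\mu]\supset A[\lambda]$. Compactness gives $X+B=\bigcap_{\mu>\lambda}(A[\mu]+B)$, so $E_\mu(A[\mu])\to E_\lambda(X)$ as $\mu\downarrow\lambda$. Hence $X$ minimizes $E_\lambda$, and $X=A[\lambda]$. The volume bound follows from $E_\lambda(A[\lambda])\le E_\lambda(A)$.

(iii) If $A[\lambda]\ne\emptyset$, then $D\le\lambda$ by \eqref{eq:tight}. If $\lambda>D$, the minimum of $E_\lambda$ is negative, so $A[\lambda]\neq\emptyset$. By (ii) and compactness, $A[D]\ne\emptyset$ as well. Since $E_D\ge0$ on subsets of $A$, the nonempty minimizers of $E_D$ are exactly the sets attaining the infimum in \eqref{eq:D}.

(iv) We may assume that $X$ and $C$ are nonempty. By (i), $(X+C)[\lambda]$ contains $X+c$ for every $c\in C$.
\end{proof}

We define the \emph{local magnification} of $A$ by
\[
m_A(x)=\inf\{\lambda>0:\ x\in A[\lambda]\}\in[D_B(A),\infty],\qquad x\in A.
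\]
By Lemma~\ref{lem:basic}, we have $\{m_A\le\lambda\}=A[\lambda]$, the function $m_A$ is finite almost everywhere, and its minimum is $D_B(A)$. The set $A$ is $\lambda$-tight if and only if $m_A\le\lambda$ on $A$.

\section{A Brunn--Minkowski inequality for magnification}\label{sec:main}

\subsection{A regularized problem}

In this subsection we fix $q>1$ and a positive, integrable, log-concave function $\omega$ on $\R^n$ such that $\log\omega$ is $L$-Lipschitz. Later $q$ will be large and $\omega$ will be close to the indicator function of $B$.

\begin{lem}\label{lem:fixed}
Let $A$ be compact with $|A|>0$. There is a unique pair of positive continuous functions, $u$ on $A$ and $v$ on $\R^n$, such that
\begin{align}
v(y)^q&=\int_A u(x)^q\,\omega(y-x)^q\,dx, && y\in\R^n,\label{eq:v}\\
u(x)^{-q}&=\int_{\R^n} v(y)^{1-q}\,\omega(y-x)^q\,dy, && x\in A.\label{eq:u}
\end{align}
Moreover, $\log u$ is $L$-Lipschitz and $\int_{\R^n}v=|A|$.
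\end{lem}

\begin{proof}
Given a positive continuous $u$ on $A$, define $v$ by \eqref{eq:v}, and let $Tu(x)$ be the right hand side of \eqref{eq:u} raised to the power $-1/q$. As $A$ is bounded and $\log\omega$ is Lipschitz, both $v(y)$ and $\omega(y-x)$, $x\in A$, lie between two positive multiples of $\omega(y)$. Hence the integral in \eqref{eq:u} is positive and finite, and $\log Tu$ is $L$-Lipschitz.

The map $T$ preserves order, and $T(cu)=c^{1-1/q}\,Tu$ for constants $c>0$. Therefore
\[
\|\log Tu-\log Tu'\|_\infty\le(1-1/q)\,\|\log u-\log u'\|_\infty ,
\]
and $T$ has a unique fixed point. For this fixed point, Fubini's theorem gives $\int v=\int v^{1-q}v^q=\int_Au^qu^{-q}=|A|$.
\end{proof}

The following comparison is the heart of the proof.

\begin{prop}\label{prop:compare}
Let $A_0,A_1$ be compact sets of positive volume, let $0<t<1$, and put $A_t=(1-t)A_0+tA_1$. For $i\in\{0,1,t\}$, let $(u_i,v_i)$ be the pair associated with $A_i$ by Lemma~\ref{lem:fixed}. Then
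\[
u_t\big((1-t)x_0+tx_1\big)\ge u_0(x_0)^{1-t}u_1(x_1)^t\qquad\text{for all }x_0\in A_0,\ x_1\in A_1 .
\]
\end{prop}

\begin{proof}
Let $c>0$ be the minimum over $A_0\times A_1$ of the left hand side divided by the right hand side. Fix $y_0,y_1\in\R^n$, put $y_t=(1-t)y_0+ty_1$, and set
\[
f_i(x)=\mathbf 1_{A_i}(x)\,u_i(x)^q\,\omega(y_i-x)^q .
\]
Since $\omega$ is log-concave, $f_t((1-t)x_0+tx_1)\ge c^qf_0(x_0)^{1-t}f_1(x_1)^t$ for all $x_0,x_1\in\R^n$. The Pr\'ekopa--Leindler inequality and \eqref{eq:v} give
\begin{equation}\label{eq:PLstep}
v_t(y_t)\ge c\,v_0(y_0)^{1-t}v_1(y_1)^t .
\end{equation}
Now fix $x_0\in A_0$ and $x_1\in A_1$, and put $x_t=(1-t)x_0+tx_1$. We apply \eqref{eq:PLstep} with $y_i=x_i+b$. As $1-q<0$, equation \eqref{eq:u} and H\"older's inequality give
\begin{align*}
u_t(x_t)^{-q}&=\int v_t(x_t+b)^{1-q}\,\omega(b)^q\,db\\
&\le c^{1-q}\int\big(v_0(x_0+b)^{1-q}\big)^{1-t}\big(v_1(x_1+b)^{1-q}\big)^{t}\,\omega(b)^q\,db\\
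&\le c^{1-q}\,u_0(x_0)^{-q(1-t)}\,u_1(x_1)^{-qt}.
\end{align*}
By the definition of $c$, this means that $c\ge c^{1-1/q}$. Hence $c\ge1$.
\end{proof}

\subsection{Passing to the limit}

For $j\ge1$, let $\omega_j(z)=\exp\big(-j(\|z\|_B-1)_+\big)$. This function is log-concave and integrable, it equals $1$ on $B$, and $\log\omega_j$ is $L_j$-Lipschitz for some $L_j>0$. For a nonempty compact set $Z$, the layer cake formula and \eqref{eq:stacho} give
\begin{equation}\label{eq:kappa}
\int_{\R^n}\max_{x\in Z}\omega_j(y-x)\,dy=\int_0^\infty|Z+(1+r/j)B|\,e^{-r}dr\le\kappa_j|Z+B|,
\end{equation}
where $\kappa_j=\int_0^\infty(1+r/j)^ne^{-r}dr$ decreases to $1$.

\begin{prop}\label{prop:limit}
Let $A$ be compact with $|A|>0$. There are numbers $q_j(A)>1$ with the following property. If $q_j\ge q_j(A)$, and $u_j$ is given by Lemma~\ref{lem:fixed} for $\omega_j$ and $q_j$, then $1/u_j\to m_A$ in measure on $A$. Moreover,
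\begin{equation}\label{eq:calib}
\int_Zm_A\le|Z+B|\qquad\text{for every compact }Z\subset A .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: two estimates.} Fix $j$ and $q$, write $\omega=\omega_j$, and let $(u,v)$ be the corresponding pair. Let $Z\subset A$ be compact. H\"older's inequality and \eqref{eq:v} give
\[
\int_Zu(x)^{q-1}\omega(y-x)^q\,dx\le v(y)^{q-1}\Big(\int_Z\omega(y-x)^q\,dx\Big)^{1/q}.
\]
Multiply by $v(y)^{1-q}$ and integrate in $y$. By \eqref{eq:u} and \eqref{eq:kappa},
\[
\int_Z\frac1u\le|A|^{1/q}\kappa_j\,|Z+B| .
\]

Next, let $r=1/(jL_j)$ and $\gamma=\min_{x\in A^*}|A\cap(x+rB_2^n)|$. The number $\gamma$ is positive and does not depend on $q$. Put $U(s)=\{x\in A^*:u(x)\ge s\}$. If $x\in U(s)$ and $y\in x+B$, then $\omega(y-x)=1$. Restricting the integral in \eqref{eq:v} to $x+rB_2^n$, and using the Lipschitz bounds for $\log u$ and $\log\omega$, we get $v(y)\ge se^{-2/j}\gamma^{1/q}$. Consequently
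\[
\int_0^\infty|U(s)+B|\,ds\le e^{2/j}\gamma^{-1/q}\int v=e^{2/j}\gamma^{-1/q}|A| .
\]

Define $\eta_j\to0$ by $1+\eta_j=\kappa_je^{3/j}$. If $q_j$ is large enough in terms of $j$ and $A$, then $w_j=1/u_j$ and the corresponding sets $U_j(s)$ satisfy
\begin{equation}\label{eq:two}
\int_Zw_j\le(1+\eta_j)|Z+B|,\qquad\int_0^\infty|U_j(s)+B|\,ds\le(1+\eta_j)|A| ,
\end{equation}
the first inequality holding for every compact $Z\subset A$.

\emph{Step 2: the level sets are almost minimizers.} By the first inequality in \eqref{eq:two},
\[
d_j(s):=(1+\eta_j)|U_j(s)+B|-\int_{U_j(s)}w_j\ \ge\ 0 .
\]
Since $\int_0^\infty\int_{U_j(s)}w_j\,dx\,ds=\int_Aw_ju_j=|A|$, the second inequality gives $\int_0^\infty d_j\le((1+\eta_j)^2-1)|A|\to0$. To prove convergence in measure, it suffices to prove it along some subsequence of any given subsequence. We may thus assume that $d_j(1/\lambda)\to0$ for almost every $\lambda>0$.

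Fix such a $\lambda$, and put $Z=A[\lambda]$ and $U=U_j(1/\lambda)$. Up to a null set, $U=\{w_j\le\lambda\}$. Therefore
\begin{align*}
\int_{Z\triangle U}|w_j-\lambda|&=\int_Z(w_j-\lambda)-\int_U(w_j-\lambda)\\
&\le E_\lambda(Z)-E_\lambda(U)+\eta_j|A+B|+d_j(1/\lambda).
\end{align*}
As $E_\lambda(Z)\le E_\lambda(U)$, the left hand side tends to $0$. Hence, for every $\varepsilon>0$, the volumes of the sets
\[
\{m_A\le\lambda,\ w_j>\lambda+\varepsilon\}\qquad\text{and}\qquad\{m_A>\lambda,\ w_j<\lambda-\varepsilon\}
\]
tend to $0$. Choose such values $\lambda_0<\dots<\lambda_N$ with gaps less than $\varepsilon$, with $\lambda_0<D_B(A)$, and with $|\{m_A>\lambda_N\}|<\varepsilon$. We obtain $\limsup_j|\{|w_j-m_A|>2\varepsilon\}|\le\varepsilon$. Thus $w_j\to m_A$ in measure. Finally, \eqref{eq:calib} follows from \eqref{eq:two} and Fatou's lemma.
\end{proof}

\subsection{The main inequality}

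\begin{thm}\label{thm:main}
Let $B$ be a convex body in $\R^n$ and let $0<t<1$. If the compact sets $X$ and $Y$ are $\lambda$-tight and $\mu$-tight respectively, then $(1-t)X+tY$ is $\lambda^{1-t}\mu^t$-tight.

Consequently, if $A_0,A_1$ are compact sets of positive volume and $A_t=(1-t)A_0+tA_1$, then
\begin{equation}\label{eq:pointwise}
m_{A_t}\big((1-t)x_0+tx_1\big)\le m_{A_0}(x_0)^{1-t}\,m_{A_1}(x_1)^t
\end{equation}
for all $x_0\in A_0$ and $x_1\in A_1$. In particular, $D_B(A_t)\le D_B(A_0)^{1-t}D_B(A_1)^t$.
\end{thm}

\begin{proof}
We may assume that $X$ and $Y$ are nonempty, so that they have positive volume. Put $Z=(1-t)X+tY$ and $\nu=\lambda^{1-t}\mu^t$. Apply Proposition~\ref{prop:limit} to $X$, $Y$ and $Z$ with one sequence $(q_j)$ that is large enough for all three sets. Pass to a subsequence along which the three convergences hold almost everywhere. The preimage of a null set under $(x,y)\mapsto(1-t)x+ty$ is null. Hence Proposition~\ref{prop:compare} gives
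\[
m_Z\big((1-t)x+ty\big)\le m_X(x)^{1-t}m_Y(y)^t\le\nu
\]
for almost every $(x,y)\in X\times Y$. Since $Z[\nu]$ is closed, it follows that
\[
(1-t)X^*+tY^*\subset Z[\nu].
\]

It remains to deal with the null sets $X\setminus X^*$ and $Y\setminus Y^*$. Tightness of $X$, tested on $X^*$, gives $|X+B|=|X^*+B|$. The set $X+B$ is the closure of its interior and $X^*+B$ is closed, so $X+B=X^*+B$. In the same way, $Y+B=Y^*+B$. As $B=(1-t)B+tB$, we get
\[
Z+B=(1-t)(X^*+B)+t(Y^*+B)\subset Z[\nu]+B .
\]
Thus $E_\nu(Z)\le E_\nu(Z[\nu])$. By maximality $Z=Z[\nu]$, and $Z$ is $\nu$-tight.

Applying this to $X=A_0[\lambda]$ and $Y=A_1[\mu]$, and using Lemma~\ref{lem:basic}(i), we obtain
\begin{equation}\label{eq:inclusion}
(1-t)A_0[\lambda]+tA_1[\mu]\subset A_t[\lambda^{1-t}\mu^t].
\end{equation}
This is \eqref{eq:pointwise}. Minimizing over $x_0$ and $x_1$ gives the last assertion.
\end{proof}

Inequality \eqref{eq:sqrt} follows from the case $t=1/2$, together with Lemma~\ref{lem:basic}(iii) and \eqref{eq:tight}.

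\begin{rem}
The minimality of $X$ and $Y$ in \eqref{eq:sqrt} cannot be replaced by convexity. Otherwise, for convex bodies $A,B,C$, the function $s\mapsto\log(|A+sC+B|/|A+sC|)$ would be convex on $[0,\infty)$. It tends to $0$ at infinity, so it would be nonincreasing. This would give $c_n=1$, which is false for $n\ge3$ by \cite{FMZ}.
\end{rem}

\subsection{The case of convex bodies}\label{ss:convex}

\begin{thm}\label{thm:structure}
Let $A$ and $B$ be convex bodies in $\R^n$, and put $D=D_B(A)$.
\begin{enumerate}
\item[(i)] The function $\log m_A:A\to(0,\infty]$ is convex. For $\lambda\ge D$ the set $A[\lambda]$ is a convex body. It depends continuously on $\lambda$ and tends to $A$ as $\lambda\to\infty$.
\item[(ii)] We have $\int_Zm_A\le|Z+B|$ for every compact $Z\subset A$, with equality for $Z=A[\lambda]$ and for $Z=A$.
\item[(iii)] Let $|A[D]|\le V\le|A|$. Among all compact sets $Z\subset A$ of volume $V$, exactly one minimizes $|Z+B|$, and it is convex.
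\end{enumerate}
\end{thm}

\begin{proof}
(i) Convexity is \eqref{eq:pointwise} with $A_0=A_1=A$. By \eqref{eq:inclusion} and the Brunn--Minkowski inequality, $s\mapsto|A[e^s]|^{1/n}$ is concave on $[\log D,\infty)$. By Lemma~\ref{lem:basic}(ii) it is right continuous, hence continuous, and it tends to $|A|^{1/n}$. For a nested family of convex bodies, convergence of volumes implies convergence in the Hausdorff metric.

(ii) The inequality is \eqref{eq:calib}. The function $e(\lambda)=E_\lambda(A[\lambda])$ is a minimum of affine functions of $\lambda$. It vanishes for $\lambda\le D$, and $-|A[\lambda]|$ is a supergradient of it at $\lambda$. Hence
\[
|A[\lambda]+B|-\lambda|A[\lambda]|=-\int_0^\lambda|A[s]|\,ds=\int_{A[\lambda]}(m_A-\lambda).
\]
This is the equality for $A[\lambda]$. Letting $\lambda\to\infty$ gives the equality for $A$.

(iii) The case $V=|A|$ is clear. Otherwise $V=|A[\lambda]|$ for some $\lambda\ge D$, by (i). Suppose that $|Z|=V$ and $|Z+B|\le|A[\lambda]+B|$. Then $Z$ minimizes $E_\lambda$, so $Z\subset A[\lambda]$. A closed subset of full volume in a convex body is the whole body.
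\end{proof}

\begin{cor}
The convex hull of a $\lambda$-tight set is $\lambda$-tight.
\end{cor}

\begin{proof}
If $X\ne\emptyset$ is $\lambda$-tight and $A=\conv(X)$, then $A[\lambda]$ is a convex subset of $A$ containing $X$.
\end{proof}

\begin{rem}
The convexity of $B$ is needed. On the line, take $A=[0,3/2]$ and $B=\{0,1\}+[0,\varepsilon]$. Every interval $I\subset A$ has $|I+B|\ge\frac53|I|$, whereas $X=[0,1/2]\cup[1,3/2]$ has $|X+B|\le(\frac32+3\varepsilon)|X|$.
\end{rem}

Volumes below $|A[D]|$ are not reached by the sets $A[\lambda]$, and our method says nothing about them.

\begin{ques}
Let $A$ and $B$ be arbitrary convex bodies and let $0<V<|A[D]|$. Is the minimum of $|Z+B|$ over compact sets $Z\subset A$ of volume $V$ attained by a convex set?
\end{ques}

\section{Pl\"unnecke--Ruzsa inequalities for convex bodies}\label{sec:PR}

\subsection{Inequalities with constant one}\label{ss:one}

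\begin{thm}\label{thm:petridis}
Let $A$ and $B$ be convex bodies in $\R^n$. There is a convex body $X\subset A$ such that $|X+B|/|X|\le|A+B|/|A|$ and
\[
|X|\,|X+B+C|\le|X+B|\,|X+C|\qquad\text{for every compact set }C\subset\R^n .
\]
\end{thm}

\begin{proof}
Take $X=A[D]$ with $D=D_B(A)$. It is a convex body by Theorem~\ref{thm:structure}, and $|X+B|=D|X|$. By Lemma~\ref{lem:basic}(iv), $X+C$ is $D$-tight. Now apply \eqref{eq:tight} to $X+C$.
\end{proof}

\begin{thm}\label{thm:many}
Let $A,B_1,\dots,B_k$ be convex bodies in $\R^n$. There is a convex body $X\subset A$ such that
\[
\frac{|X+B_1+\dots+B_k|}{|X|}\le\prod_{i=1}^k\frac{|A+B_i|}{|A|}.
\]
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:structure} with $B=B_1+\dots+B_k$, take $X=A[D_B(A)]$, and use \eqref{eq:ruzsa}.
\end{proof}

The same argument applies to any upper bound for a magnification ratio. If such a bound is known with a compact subset, then for convex data it holds with a convex subset and with the same constant.

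\subsection{Dimension-free bounds on large convex subsets}\label{ss:trim}

The body $X$ in Theorem~\ref{thm:petridis} may be much smaller than $A$. The other sets $A[\lambda]$ allow us to keep almost all of the volume.

\begin{thm}\label{thm:trim}
Let $A$ and $B$ be convex bodies in $\R^n$ and let $0<\delta<1$. There is a convex body $X\subset A$ with $|X|\ge(1-\delta)|A|$ such that, for every compact set $C$,
\[
|A|\,|X+B+C|\le\frac1\delta\,|A+B|\,|X+C|\le\frac1\delta\,|A+B|\,|A+C| .
\]
\end{thm}

\begin{proof}
Take $\lambda=|A+B|/(\delta|A|)$ and $X=A[\lambda]$. This is a convex body by Theorem~\ref{thm:structure}, and it has the required volume by Lemma~\ref{lem:basic}(ii). Since $X+C$ is $\lambda$-tight, $|X+B+C|\le\lambda|X+C|$.
\end{proof}

The dependence on $\delta$ cannot be improved, even if $X$ is allowed to be nonconvex and to depend on $C$.

\begin{prop}
Let $0<\delta\le1/3$. There are $n$ and convex bodies $A,B,C\subset\R^n$ such that every compact $X\subset A$ with $|X|\ge(1-\delta)|A|$ satisfies
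\[
|A|\,|X+B+C|\ge\frac1{24\,\delta}\,|A+B|\,|A+C| .
\]
\end{prop}

\begin{proof}
Put $\ell=\log(1/\delta)$. Let $k>2\ell$ be an integer, $Q=[0,1]^k$ and $R>0$. In $\R\times\R^k\times\R^k\times\R^k$, consider the convex body
\[
A=\big\{(s,x,y,z):\ 0\le s\le\ell,\ \ x,y\in(1-2s/k)Q,\ \ z\in(1+3s/k)Q\big\}.
\]
Let $B$ and $C$ be the cube $RQ$ placed in the $x$-space and in the $y$-space respectively. Put $\alpha(s)=(1-2s/k)^k$ and $\beta(s)=(1+3s/k)^k$. With all integrals taken over $[0,\ell]$,
\[
|A|=\int\alpha^2\beta,\qquad|A+B|=|A+C|\le(R+1)^k\int\alpha\beta .
\]
Project $X$ onto the $(s,z)$-space, and write the volume of the slice of the projection at $s$ as $\phi(s)\beta(s)$, where $0\le\phi\le1$. Then
\[
|X|\le\int\phi\,\alpha^2\beta,\qquad|X+B+C|\ge R^{2k}\int\phi\,\beta .
\]

As $k\to\infty$, we have $\alpha\to e^{-2s}$ and $\beta\to e^{3s}$ uniformly. So $|A|\to1-\delta$, and for large $k$ the assumption on $X$ forces $\int(1-\phi)e^{-s}\le\delta$. Note that $\delta=\int_{s_0}^\ell e^{-s}ds$ for $s_0=\log(1/(2\delta))$. Since $e^{3s}/e^{-s}$ is increasing, under this constraint $\int\phi\,e^{3s}$ is smallest when $\phi=\mathbf 1_{[0,s_0]}$. Thus $\int\phi\,e^{3s}\ge(1-8\delta^3)/(24\delta^3)$. Also, $\int\alpha\beta\to(1-\delta)/\delta$. Taking $R=k^2$, we find that, uniformly in $X$,
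\[
\frac{|A|\,|X+B+C|}{|A+B|\,|A+C|}\ge\frac{1-8\delta^3}{24\,\delta\,(1-\delta)}-o(1)\qquad(k\to\infty).
\]
The main term exceeds $1/(24\delta)$, because $8\delta^2<1$. We fix a large $k$, and then add a small enough ball to $B$ and to $C$ to make them convex bodies.
\end{proof}

\subsection{When no subset is needed}\label{ss:smooth}

Tightness is a condition on all compact subsets. For smooth bodies, Theorem~\ref{thm:structure} reduces it to one global inequality and one local inequality. For a body $K$ of class $C^2_+$, let $h_K$ be its support function, let $r_1^K(\theta),\dots,r_{n-1}^K(\theta)$ be its principal radii of curvature at the outer normal $\theta\in S^{n-1}$, and let $f_K=\prod_ir_i^K$ be its curvature function.

\begin{thm}\label{thm:curv}
Let $n\ge2$, and let $A$ and $B$ be convex bodies of class $C^2_+$ in $\R^n$. Then $A$ is $\lambda$-tight if and only if
\begin{equation}\label{eq:curv}
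|A+B|\le\lambda|A|\qquad\text{and}\qquad f_{A+B}\le\lambda f_A\ \text{ on }S^{n-1}.
\end{equation}
\end{thm}

\begin{proof}
Suppose that $A$ is $\lambda$-tight. The first inequality is \eqref{eq:tight}. If $\phi\ge0$ is smooth on $S^{n-1}$ and $\varepsilon>0$ is small, then $h_A-\varepsilon\phi$ is the support function of a convex body $Z_\varepsilon\subset A$. Differentiating $E_\lambda(Z_\varepsilon)\ge E_\lambda(A)$ at $\varepsilon=0$ gives $\int\phi f_{A+B}\le\lambda\int\phi f_A$. The second inequality follows.

Conversely, assume \eqref{eq:curv} and fix $\mu>\lambda$. By Lemma~\ref{lem:basic}(ii), it suffices to show that $A[\mu]=A$. For $K=A$ and $K=A+B$, put $\Phi_K(\theta,s)=\nabla h_K(\theta)-s\theta$. If $\varepsilon$ is small, $\Phi_K$ is a $C^1$ diffeomorphism of $S^{n-1}\times[0,\varepsilon]$ onto the set of points of $K$ within distance $\varepsilon$ of $\partial K$, with Jacobian $J_K=\prod_i(r_i^K(\theta)-s)$. By \eqref{eq:curv}, we may choose $\varepsilon$ so small that $J_{A+B}\le\mu J_A$.

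Let $Z\subset A$ be a convex body with $A\subset Z+\varepsilon B_2^n$. If $y+\varepsilon B_2^n\subset A+B$, then comparing support functions shows that $y\in Z+B$. So every point of $(A+B)\setminus(Z+B)$ has the form
\[
\Phi_{A+B}(\theta,s)=\Phi_A(\theta,s)+\nabla h_B(\theta),\qquad 0\le s\le\varepsilon.
\]
Since $\nabla h_B(\theta)\in B$, the corresponding point $\Phi_A(\theta,s)$ lies in $A\setminus Z$. Comparing Jacobians, we get
\begin{equation}\label{eq:local}
|A+B|-|Z+B|\le\mu\,(|A|-|Z|).
\end{equation}

Suppose that $A[\mu]\ne A$. The first inequality in \eqref{eq:curv} gives $\mu>D_B(A)$. By Theorem~\ref{thm:structure}(i), the convex bodies $A[\nu]$, $\nu\ge\mu$, move continuously from $A[\mu]$ towards $A$. Hence there is $\nu\ge\mu$ such that $Z=A[\nu]$ satisfies $Z\ne A$ and $A\subset Z+\varepsilon B_2^n$. By \eqref{eq:local}, $E_\nu(A)\le E_\nu(Z)$. This contradicts the maximality of $A[\nu]$.
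\end{proof}

\begin{cor}
Let $A$ and $B$ be convex bodies of class $C^2_+$ such that $|A|\,f_{A+B}\le|A+B|\,f_A$ on $S^{n-1}$. Then
\[
|A|\,|A+B+C|\le|A+B|\,|A+C|\qquad\text{for every compact set }C .
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:curv} with $\lambda=|A+B|/|A|$, and then Lemma~\ref{lem:basic}(iv).
\end{proof}

For $B=sA$ the hypothesis reads $(1+s)^{n-1}\le(1+s)^n$, and it is strict. The corollary therefore applies whenever $h_B$ is close enough in $C^2$ to a given positive multiple of $h_A$.

\section{On the inequalities of Stam and Costa}

Dembo, Cover and Thomas \cite{DCT91} asked whether the ratio of volume to surface area is superadditive under Minkowski addition, as the inverse Fisher information is under convolution. The answer is negative \cite{FGM03}, even for zonoids \cite{FHM26}. Magnification ratios do have the expected property, at every scale and without convexity. For $\lambda>1$ and a compact set $A$ of positive volume, put
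\[
R_\lambda(A)=\sup\{r>0:\ D_{rB}(A)\le\lambda\}.
\]
This number is positive and finite, because
\begin{equation}\label{eq:sandwich}
r^n|B|\le|A|\,D_{rB}(A)\le|A+rB| .
\end{equation}

\begin{thm}\label{thm:stam}
For every $\lambda>1$ and all compact sets $A_0,A_1\subset\R^n$ of positive volume,
\[
R_\lambda(A_0+A_1)\ge R_\lambda(A_0)+R_\lambda(A_1).
\]
Equality holds if $A_0$ and $A_1$ are homothetic convex bodies.
\end{thm}

\begin{proof}
Note that $D_{rB}(A)=D_B(A/r)$. Suppose that $D_B(A_i/r_i)\le\lambda$ for $i=0,1$. Theorem~\ref{thm:main} with $t=r_1/(r_0+r_1)$ gives $D_B\big((A_0+A_1)/(r_0+r_1)\big)\le\lambda$, which proves the inequality. The equality case holds because $R_\lambda$ is translation invariant and homogeneous of degree $1$.
\end{proof}

\begin{rem}
Both ends of this family are familiar. By \eqref{eq:sandwich}, $\lambda^{-1/n}R_\lambda(A)\to(|A|/|B|)^{1/n}$ as $\lambda\to\infty$. In this limit, Theorem~\ref{thm:stam} is the Brunn--Minkowski inequality. At the other end, let $A$ be a convex body and $B=B_2^n$, and let $h(A)$ be the infimum of the ratio of surface area to volume over convex bodies contained in $A$. Theorem~\ref{thm:structure} and Steiner's formula give $1+rh(A)\le D_{rB}(A)\le1+rh(A)+o(r)$ as $r\to0$. Hence $R_\lambda(A)/(\lambda-1)\to1/h(A)$ as $\lambda\to1$. We recover the known superadditivity of $1/h$, which is the inequality of Dembo, Cover and Thomas with each body replaced by its best subset.
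\end{rem}

The conjecture of Costa and Cover \cite{CC84} was that $s\mapsto|X+sB_2^n|^{1/n}$ is concave for every compact set $X$. Concavity would bound this function, for $s\ge1$, by the line through its values at $0$ and $1$. For tight sets, and for every convex body $B$, we get a bound of this kind along a geometric sequence.

\begin{thm}\label{thm:growth}
Let $X$ be a nonempty $\lambda$-tight compact set, and put $\rho=\lambda^{1/n}$. Then, for every integer $k\ge1$,
\begin{equation}\label{eq:growth}
\big|X+(1+\rho+\dots+\rho^{k-1})B\big|\le\lambda^k|X| ,
\end{equation}
with equality for $X=B/(\rho-1)$. Consequently, $|X+sB|\le\lambda\,\big(1+(\rho-1)s\big)^n|X|$ for all $s\ge0$.
\end{thm}

\begin{proof}
We have $\rho>1$ by \eqref{eq:tight}. Let $Y=B/(\rho-1)$. For a nonempty compact $Z\subset Y$, the Brunn--Minkowski inequality gives $|Z+B|^{1/n}\ge|Z|^{1/n}+(\rho-1)|Y|^{1/n}\ge\rho|Z|^{1/n}$. So $E_\lambda(Z)\ge0=E_\lambda(Y)$, and $Y$ is $\lambda$-tight.

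Let $s>0$ and $\sigma=1+(\rho-1)s$. By Theorem~\ref{thm:main}, the set
\[
\frac{X+sB}{\sigma}=\frac1\sigma X+\Big(1-\frac1\sigma\Big)Y
\]
is $\lambda$-tight. Since $s+\sigma=1+\rho s$, inequality \eqref{eq:tight} for this set reads
\[
|X+(1+\rho s)B|\le\lambda\,|X+sB| .
\]
This also holds for $s=0$. Iterating from $s_0=0$, with $s_{k+1}=1+\rho s_k$, gives \eqref{eq:growth}. The identity $1+(\rho-1)s_k=\rho^k$ gives the equality case. It also gives the last assertion: if $s_{k-1}\le s\le s_k$, then $|X+sB|\le\lambda^k|X|\le\lambda(1+(\rho-1)s)^n|X|$.
\end{proof}

If $A$ is any nonempty compact set with $|A+B|\le\lambda|A|$, the theorem applies to $X=A[\lambda]$. Pl\"unnecke's inequality provides a subset with $|X+kB|\le\lambda^k|X|$. Thus, for a convex summand, the number $k$ of copies of $B$ can be raised to $1+\rho+\dots+\rho^{k-1}$ at no cost, and the example $A=B/(\rho-1)$ shows that it cannot be raised further.

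\end{document}
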